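\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bOm}{\overline{\Omega}}
\newcommand{\ku}{\mathbf{ku}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\diag}{diag}

\begin{document}
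\title[The multiplicative character without logarithms]
{A calculation of the multiplicative character without logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\centerline{\textbf{Abstract}}
\noindent We calculate the odd multiplicative character of Connes and Karoubi
on Loday symbols with arbitrary invertible entries. On units the answer is a
trace of products of commutators, corrected by the logarithm of a Fredholm
determinant. For modules of normal operators we show that matrix entries
contribute only through their determinants. We also prove the conjecture of
Bunke which identifies the character of a Dirac operator with a regulator.

\tableofcontents

\section{Introduction}
An odd $2p$-summable Fredholm module $(F,H)$ over a unital Banach algebra $A$
determines a homomorphism
\[
M_F : K_{2p}(A) \to \cc/(2\pi i)^p\zz ,
\]
the multiplicative character of A. Connes and M. Karoubi, \cite{CK}. Put
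$P=(1+F)/2$ and $T_a=PaP$. When $A$ is commutative, matrices $g_j\in GL(A)$
have a Loday symbol $\{g_1,\ldots,g_{2p}\}=[g_1]*\cdots*[g_{2p}]$ in
$K_{2p}(A)$, \cite{Loday}, and one may ask for its character.

For $p=1$ the character is the determinant invariant of L. G. Brown,
\cite{Brown,Kaad2}. For general $p$, J. Kaad proved in \cite{Kaad} that
\begin{equation}\label{eq:kaad}
M_F\{e^{a_1},\ldots,e^{a_{2p}}\}
=-\frac{1}{p!}\Tr[T_{\tr a_1},\ldots,T_{\tr a_{2p}}] .
\end{equation}
The bracket is the antisymmetric product
$[T_1,\ldots,T_{2p}]=\sum_s\sgn(s)T_{s(1)}\cdots T_{s(2p)}$ of Helton and
Howe, \cite{HH}. (In the normalization of \cite{Kaad} both sides are multiplied
by $(2p-1)!$.) This determines $M_F$ on symbols whose entries lie in the
identity component of $GL(A)$. For a Dirac operator on a closed manifold of
dimension $2p-1$, U. Bunke identified $M_F$ with a regulator on the classes
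which vanish in topological $K$-theory, and he conjectured that the
identification holds on all classes, \cite{Bunke}. Both results depend on a
lift to the relative $K$-theory of $A$. Such a lift need not exist. For
instance, the symbol of the coordinate functions on a $2p$-torus is non-zero in
topological $K$-theory. Our purpose is to calculate the character in the absence
of a lift.

To state the main formula we fix some data which depend only on $p$. Let
$\phi=(\phi_0,\ldots,\phi_{2p})$ be a holomorphic map of degree one from
$(\cc^*)^{2p}$ to the complex sphere $\sum x_j^2=1$, constant on the
hypersurfaces $z_j=1$. Let $\nu$ be the invariant volume form of total mass one
on the sphere. Let
$\beta=\sum_jb_j\,dz_1\wedge\cdots\widehat{dz_j}\cdots\wedge dz_{2p}$ be a
holomorphic form, with vanishing periods on these hypersurfaces, such that
\[
d\beta=\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_{2p}}{z_{2p}}
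-(2\pi i)^{2p}\phi^*\nu .
\]
Finally, let $\gamma_0,\ldots,\gamma_{2p}\in M_{2^p}(\cc)$ be anticommuting
involutions with $\gamma_0\cdots\gamma_{2p}=(-i)^p$. We prove that, for
\emph{arbitrary} units $u=(u_1,\ldots,u_{2p})$ of $A$,
\begin{equation}\label{eq:main}
\begin{split}
M_F\{u_1,\ldots,u_{2p}\}
={}&-\frac1{p!}\sum_{j=1}^{2p}
\Tr[T_{b_j(u)},T_{u_1},\ldots,\widehat{T_{u_j}},\ldots,T_{u_{2p}}]\\
&-\frac{(2\pi i)^p}{2}\Tr\Big(\tr_\gamma\,
\sgn\sum_{j=0}^{2p}\gamma_j\otimes T_{\phi_j(u)}\Big).
\end{split}
\end{equation}
Here $\tr_\gamma$ is the partial trace over $M_{2^p}(\cc)$, and $\sgn$ is
defined by the holomorphic functional calculus. The second term is a multiple of
the logarithm of a Fredholm determinant. Operators of the shape
$\sum\gamma_j\otimes T_j$ also occur in the index theory of almost commuting
matrices, \cite{Loring}.

Symbols with matrix entries are given, with no further hypothesis, by a similar
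but less explicit universal formula, Theorem \ref{universal}. Suppose that $A$
acts by normal operators, as it does for every involutive Fredholm module. We
then show that
\begin{equation}\label{eq:det}
M_F\{g_1,\ldots,g_{2p}\}=M_F\{\det g_1,\ldots,\det g_{2p}\}
\end{equation}
for all $g_j\in GL(A)$, so that \eqref{eq:main} gives every Loday symbol. The
identity \eqref{eq:det} also holds without normality if one entry is an
exponential. We do not know whether normality can be dropped in general. Even
Fredholm modules are not treated here.

Two further results concern the whole group $K_{2p}$. Theorem \ref{detformula}
expresses $M_F$ on every class, over any unital Banach algebra, through a
Fredholm determinant and a Chern--Simons form. Theorem \ref{bunke} proves Bunke's
conjecture.

We now outline the method. A class in $K_{2p}(A)$ is represented by a flat
bundle. By Bott periodicity this bundle is stably isomorphic to the product of
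the Bott class and an idempotent $e$ over $A$, and the isomorphism has a
Chern--Simons form $\omega$. In Section \ref{secdet} we express $M_F$ through
the pair $(e,\omega)$. Pairs of this kind are the cycles of Karoubi's
multiplicative $K$-theory, \cite{Kar2}, and Section \ref{secdet} is close in
spirit to the direct images which D. Perrot constructed in that theory,
\cite{Perrot}. For a Loday symbol the pair can be chosen over a product of $2p$
copies of $GL_N(\cc)$. The ambiguity in $\omega$ then lies in cohomological
degrees below $2p$, and an alternating sum over the factors removes it. This is
done in Section \ref{secsym}.

The identity \eqref{eq:det} needs an analytic argument, given in Section
\ref{secvan}. We concentrate $(e,\omega)$ near a polyhedron of large codimension
and average over its translates. The averaging is borrowed from the deformation
theorem of Federer and Fleming, \cite{FF}; related restrictions on $K$-homology
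classes are due to Douglas and Voiculescu and to Gong, \cite{DV,Gong}. Bunke's
conjecture is proved in Section \ref{secdirac} by a separate argument with
finite coefficients.

\section{A preliminary on Chern--Simons forms and flat bundles}

\subsection{The index cocycle and the multiplicative character}\label{secchar}
Fix $p\geq1$ and a selfadjoint unitary $F$ on a separable Hilbert space $H$. Let
$\cM$ be the Banach algebra of bounded operators $x$ with
$[F,x]\in\cL^{2p}(H)$. By a Fredholm module over a unital Fr\'echet algebra $A$
we mean a continuous unital homomorphism $A\to\cM$, which is usually omitted
from the notation. A summand on which $F$ commutes with $A$ affects none of our
formulas, so we may assume that both eigenspaces of $F$ have infinite
dimension. Then, by \cite{CK},
\begin{equation}\label{eq:KM}
K_0(\cM)=0,\qquad K_1^{\tp}(\cM)\cong\zz,
\end{equation}
the isomorphism being the index of $T_w$.

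Write $x'=Px(1-P)$ and $x''=(1-P)xP$. The index cocycle, \cite{Connes}, is
\begin{equation}\label{eq:tau}
\begin{split}
\tau(x_0,\ldots,x_{2p-1})
&=\frac{(-1)^{p-1}(2p-1)!}{2^{2p}(p-1)!}
\Tr\big(F[F,x_0]\cdots[F,x_{2p-1}]\big)\\
&=-\frac{(2p-1)!}{(p-1)!}
\big(\Tr(x_0'x_1''\cdots x_{2p-1}'')-\Tr(x_0''x_1'\cdots x_{2p-1}')\big).
\end{split}
\end{equation}
If $a$ and $b$ commute then $[T_a,T_b]=b'a''-a'b''$. After antisymmetrization
the two traces in \eqref{eq:tau} become opposite. For commuting $a_j$ we thus
obtain the following identity, which is also used in \cite{Kaad}:
\begin{equation}\label{eq:comm}
\frac{(-1)^p}{(2p-1)!}\sum_{s\in\Sigma_{2p-1}}\sgn(s)\,
\tau(a_0,a_{s(1)},\ldots,a_{s(2p-1)})
=-\frac1{p!}\Tr[T_{a_0},\ldots,T_{a_{2p-1}}].
\end{equation}

For a Banach algebra $A$, let $R(A)$ be the simplicial set of continuous maps
$\Delta^k\to GL(A)$ modulo right multiplication by constants. The spaces
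$|R(A)|$ and $|R(A)|^+$ are the homotopy fibres of the maps from $BGL(A)$ and
$BGL(A)^+$ to the topological classifying space of $GL(A)$, \cite{CK,Kar}. The
groups $K_k^{\rel}(A)=\pi_k|R(A)|^+$ thus fit in an exact sequence
\[
K_{k+1}^{\tp}(A)\xrightarrow{v}K_k^{\rel}(A)\xrightarrow{\theta}
K_k(A)\to K_k^{\tp}(A).
\]
The relative Chern character of $z\in K_{2p}^{\rel}(A)$, normalized as in
\cite{Kaad}, is obtained by representing the Hurewicz image of $z$ by smooth
simplices and applying the map
\begin{equation}\label{eq:chrel}
\sigma\mapsto\int_{\Delta^{2p}}\sum_{s\in\Sigma_{2p-1}}\sgn(s)
\tr(\sigma_0\otimes\sigma_{s(1)}\otimes\cdots\otimes\sigma_{s(2p-1)})\,dt .
\end{equation}
Here $\sigma_j=(\partial\sigma/\partial t_j)\sigma^{-1}$ in oriented coordinates
$t_0,\ldots,t_{2p-1}$. By \eqref{eq:KM} the map $\theta$ is onto for $A=\cM$ and
$k=2p$. The multiplicative character is defined on $K_{2p}(\cM)$ by
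\begin{equation}\label{eq:defM}
M_F(\theta z)=\frac{(-1)^p}{(2p-1)!}\,\tau(\ch^{\rel}z)\in\cc/(2\pi i)^p\zz,
\end{equation}
and on $K_{2p}(A)$ by composition. Up to sign this is the normalization of
\cite{CK}.

\subsection{Chern--Simons forms}
Let $A$ be a unital Fr\'echet algebra. Let $\Omega A$ be the algebra of
noncommutative forms, $\Omega^kA=A\hat\otimes(A/\cc)^{\hat\otimes k}$, and let
$\bOm A$ be its quotient by the closed span of the graded commutators. Given a
Fredholm module, we regard $\tau$ as a functional on $\bOm^{2p-1}A$. It vanishes
on exact forms.

An $A$-bundle over a closed manifold $M$ is a finitely generated projective
module over $C^\infty(M,A)$. Connections are taken with respect to the algebra
$\Omega^*(M,\Omega^*A)$, with total differential $d_M+d$. Forms on $M$ are
written to the left. For a connection $\nabla$ and a smooth path of connections
$\nabla_t$ we put
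\[
\ch_k(\nabla)=\frac1{k!}\tr\nabla^{2k},\qquad
\cs_k(\nabla_0,\nabla_1)=\frac1{(k-1)!}\int_0^1
\tr(\dot\nabla_t\nabla_t^{2k-2})\,dt .
\]
These are forms on $M$ with values in $\bOm A$, and the usual Chern--Weil theory
applies, \cite{Kar}. Thus $\ch_k$ is closed, the differential of $\cs_k$ is
$\ch_k(\nabla_1)-\ch_k(\nabla_0)$, and modulo exact forms $\cs_k$ does not
depend on the path. For an isomorphism $\psi:W_0\to W_1$ of bundles with
connection we write $\cs_k(\psi)=\cs_k(\nabla_0,\psi^*\nabla_1)$. Modulo exact
forms, this is additive under composition and under direct sums.

An idempotent $e\in M_k(A)$ is identified with the module $eA^k$, carrying the
connection $e\circ d$. Hence $\ch_p(e)=\frac1{p!}\tr e(de)^{2p}$. Let $M$ be
oriented of dimension $2p$, let $E$ be a complex vector bundle with connection
on $M$, and let $w$ be an isomorphism of projective $A$-modules. The binomial
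formula gives
\begin{equation}\label{eq:prod}
\begin{split}
\int_M\ch_{2p}(E\otimes e)&=\Big(\int_M\ch_pE\Big)\ch_p(e),\\
\int_M\cs_{2p}(1_E\otimes w)&=\Big(\int_M\ch_pE\Big)\cs_p(w).
\end{split}
\end{equation}

\subsection{Flat bundles}\label{secflat}
Let $M$ be closed and oriented of dimension $2p$, and let $V$ be a flat
$A$-bundle with holonomy in $GL_k(A)$. We call a connection on $V$
\emph{adapted} if in flat frames it reads $d_M+d+\vartheta$, where $\vartheta$
is a function with values in $M_k(\Omega^1A)$. Such connections exist, by a
partition of unity. Their curvature has degree at most one along $M$. Therefore
$\int_M\cs_{2p}$ vanishes on a pair of adapted connections, and
\begin{equation}\label{eq:DV}
D(V)=\int_M\ch_{2p}(\nabla)=\frac1{(2p)!}\int_M\tr(d_M\vartheta)^{2p}
\in\bOm^{2p}A
\end{equation}
depends only on $V$. Flat bundles will always carry adapted connections.

\begin{definition}
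A class $x\in K_{2p}(A)$ is \emph{represented} by $(M,c,V)$ if $M$ is stably
parallelizable, $c:M\to S^{2p}$ has degree one, and the map $M\to BGL(A)^+$
defined by the flat bundle $V$ is homotopic to $x\circ c$.
\end{definition}

Every class has a representative. Indeed, the homotopy pullback of
$BGL(A)\to BGL(A)^+$ along $x$ is an acyclic map $X\to S^{2p}$. It is an
isomorphism on framed bordism, so the fundamental class of the sphere lifts to a
framed manifold $M\to X$.

\begin{lemma}\label{torus}
Let $A$ be commutative and $g_1,\ldots,g_{2p}\in GL_N(A)$. Let $V_j$ be the
pullback to $\TT^{2p}$ of the flat bundle with holonomy $g_j$ on the $j$th
circle. Then $\{g_1,\ldots,g_{2p}\}$ is represented on $\TT^{2p}$ by the direct
sum of $V_1\otimes\cdots\otimes V_{2p}$ and flat bundles pulled back from
coordinate tori of lower dimension.
\end{lemma}
\begin{proof}
Put $y_j=[V_j]-N$ and $y_S=\prod_{j\in S}y_j$. By the definition of the Loday
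product, the symbol pulls back to $y_1\cdots y_{2p}$ under the collapse map.
Expand $\prod_j(N+y_j)$. This writes $y_1\cdots y_{2p}$ as the reduced class of
$V_1\otimes\cdots\otimes V_{2p}$ plus positive multiples of the classes $-y_S$,
for $S$ proper and non-empty. Inverting $g_j$ changes the sign of $y_j$, so
$-y_S$ is a product of the same kind with fewer factors. The lemma follows by
induction on the number of factors.
\end{proof}

\subsection{Noncommutative forms on a manifold}
Let $\cA=C^\infty(Y)$ for a connected manifold $Y$, or let $\cA=\cO(Y)$ for a
connected Stein open set $Y\subseteq\cc^m$. Let $\mu$ be the natural map from
$\Omega\cA$ to the smooth, respectively holomorphic, forms on $Y$. By the
Hochschild--Kostant--Rosenberg theorem, $\mu$ identifies the continuous
Hochschild homology of $\cA$ with these forms. The inverse is
\[
\varepsilon(a_0\,da_1\wedge\cdots\wedge da_k)
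=\frac1{k!}\sum_{s\in\Sigma_k}\sgn(s)\,a_0\,da_{s(1)}\cdots da_{s(k)} .
\]
For the smooth case see \cite{Connes} and \cite[Section 4]{Meyer}. The
holomorphic case follows from the Koszul resolution of $\cO(Y)$ over
$\cO(Y\times Y)$, which is exact by Cartan's Theorem B and consists of nuclear
Fr\'echet spaces; see \cite{Taylor1}.

\begin{lemma}\label{hkr}
The map $\varepsilon$ is a chain map into $\bOm\cA$, and a Hochschild cycle $z$
equals $\varepsilon\mu z$ in $\bOm\cA$. For $k\geq1$ there is a natural
isomorphism
\[
H^k(\bOm\cA)\cong\bigoplus_{j\geq0}\widetilde H^{k-2j}(Y;\cc).
\]
\end{lemma}
\begin{proof}
Hochschild boundaries are commutators, and $d\varepsilon=\varepsilon d$ by
graded cyclicity. This proves the first two assertions.

Let $\kappa$ be the Karoubi operator. The graded commutators of degree $k$ lie
in, and are dense in, $b\Omega^{k+1}+(1-\kappa)\Omega^k$. This space is closed,
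because $b\Omega^{k+1}=\ker b\cap\ker\mu$ is closed and $\kappa^k=1$ on
$\Omega^k/b\Omega^{k+1}$. The theorem of Connes and Karoubi,
\cite[Theorem 2.6.7]{Loday2}, identifies $H^k(\bOm\cA)$ with the kernel of
$B:\overline{HC}_k(\cA)\to HH_{k+1}(\cA)$. Its proof uses only operator
identities, and so it applies to the completed complexes. Under $\mu$, the group
$\overline{HC}_k(\cA)$ is the sum of the $k$-forms modulo exact forms and the
groups $\widetilde H^{k-2j}(Y;\cc)$ with $j\geq1$. The map $B$ is a non-zero
multiple of $d$ on the first summand, and it vanishes on the others.
\end{proof}

\section{A determinant formula for the multiplicative character}\label{secdet}

\subsection{The determinant of an idempotent}
Let $e\in M_k(\cM)$ be an idempotent and put $T=T_e$. Since
$T-T^2=e'e''\in\cL^p$, the spectrum of $T$ outside $\{0,1\}$ consists of
isolated eigenvalues of finite multiplicity. Let $\chi$ be a locally constant
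$\{0,1\}$-valued function near this spectrum, with $\chi=0$ near $0$ and
$\chi=1$ near $1$. We use the polynomial
\[
f(t)=\frac{(2p-1)!}{(p-1)!^2}\int_0^t(s-s^2)^{p-1}\,ds ,
\]
familiar from the lifting of idempotents, \cite{CQ}. The function $h=f-\chi$
vanishes to order $p$ at $0$ and at $1$, so $h(T)$ has trace class.

\begin{definition}
We put $\xi(e)=\Tr\big(f(T_e)-\chi(T_e)\big)\in\cc/\zz$.
\end{definition}

Changing $\chi$ changes the trace by an integer. In fact
$\exp(2\pi i\xi(e))$ is the Fredholm determinant of $\exp(2\pi if(T_e))$. The
invariant $\xi$ is additive, and it vanishes if $e$ commutes with $F$.

\begin{lemma}\label{xi}
\begin{enumerate}
\item Let $e_t$ and $X_t$ be smooth paths in $M_k(\cM)$, with $e_t$ idempotent
and $\dot e=[X,e]$. Then
\[
\frac{d}{dt}\xi(e)=\frac1{(p-1)!}\,\tau\big(\tr e(de)^{2p-2}dX\big).
\]
\item If $w:e_0\to e_1$ is an isomorphism of projective $\cM$-modules, then
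$\xi(e_1)-\xi(e_0)=\tau(\cs_pw)$ in $\cc/\zz$.
\item If $\|[F,e_n]\|_{2p}\to0$, then $\xi(e_n)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\dot T=[T_X,T]+K$, where $K=X'e''-e'X''\in\cL^p$. Let $W$ solve
$\dot W=T_XW$ with $W_0=1$. The path $W^{-1}TW$ has the same spectrum as $T$,
and its derivative $W^{-1}KW$ is continuous in $\cL^p$. Locally in $t$ we may
use a single function $\chi$ and write $h(s)=(s-s^2)^ph_0(s)$ with $h_0$
holomorphic. It follows that $h(W^{-1}TW)$ is differentiable in trace norm. By
cyclicity of the trace and \eqref{eq:tau},
\[
\frac{d}{dt}\xi(e)=\Tr\big(h'(T)K\big)
=\frac{(2p-1)!}{(p-1)!^2}\Tr\big((e'e'')^{p-1}K\big)
=-\frac{\tau\big(\tr X(de)^{2p-1}\big)}{(p-1)!}.
\]
It remains to observe that $\tr X(de)^{2p-1}+\tr e(de)^{2p-2}dX$ is the
differential of $\tr e(de)^{2p-2}X$ in $\bOm\cM$.

(2) After adding zeros to $e_0$ and $e_1$, the Whitehead lemma gives a smooth
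path of invertible matrices $U_t$ such that $U_0=1$, $U_1e_0U_1^{-1}=e_1$ and
$U_1$ induces $w$. Put $e_t=U_te_0U_t^{-1}$ and $X=\dot UU^{-1}$. The
connections $U_t^*(e_t\circ d)$ join $e_0\circ d$ to $w^*(e_1\circ d)$, and
their derivative is conjugate to $e_t\,dX\,e_t$. So (2) is the integral of (1).

(3) If $\|T-T^2\|_p$ is small, every eigenvalue $\lambda$ of $T$ is close to $0$
or $1$. With the obvious choice of $\chi$ we then have
$|h(\lambda)|\leq C|\lambda-\lambda^2|^p$. Lidskii's theorem and Weyl's
inequality give $|\Tr h(T)|\leq C\|e'e''\|_p^p$.
\end{proof}

\subsection{The character as a Chern--Simons integral}
The next lemma frees us from the choice of a lift to relative $K$-theory.

\begin{lemma}\label{triv}
Let $x\in K_{2p}(\cM)$ be represented by $(M,c,V)$, with $V$ of rank $k$. For
every smooth isomorphism $\psi:\cM^{k+l}\to V\oplus\cM^l$ of bundles on $M$,
\[
M_F(x)=\tau\Big(\int_M\cs_{2p}\psi\Big)\in\cc/(2\pi i)^p\zz .
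\]
\end{lemma}
\begin{proof}
Write $x=\theta z$. The space $|R(\cM)|$ is the homotopy pullback of
$|R(\cM)|^+$ and $BGL(\cM)$ over $BGL(\cM)^+$. Hence $z\circ c$ and $V$ determine
a map $M\to|R(\cM)|$, which sends the fundamental class to the Hurewicz image of
$z$. Up to homotopy this map is a stable trivialization $\psi_0$ of $V$, and we
may take $\psi_0$ to be smooth.

In this trivialization the flat structure is $d_M+\alpha$, where locally
$\alpha=\sum_jdt_j\,\alpha_j$ and $d_M\alpha=-\alpha^2$. Flat frames $\sigma$
over the simplices of a smooth triangulation form a cycle representing the
Hurewicz image of $z$, and in \eqref{eq:chrel} we have $\sigma_j=-\alpha_j$. On
the other hand, the connection $d_M+d+\alpha$ is adapted, and $d_M+d+t\alpha$
has curvature $t\,d\alpha+(t^2-t)\alpha^2$. Terms containing $\alpha^2$
contribute only in degrees larger than $2p$ along $M$. Thus
\[
\begin{split}
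\int_M\cs_{2p}\psi_0&=\frac1{(2p)!}\int_M\tr\alpha(d\alpha)^{2p-1}\\
&=\frac{(-1)^p}{(2p)!}\int_M\sum_{s\in\Sigma_{2p}}\sgn(s)
\tr(\alpha_{s(0)}d\alpha_{s(1)}\cdots d\alpha_{s(2p-1)})\,dt .
\end{split}
\]
Since $\tau$ is cyclic, comparison with \eqref{eq:chrel} and \eqref{eq:defM}
proves the lemma for $\psi_0$.

After stabilization, $\psi$ differs from $\psi_0$ by a smooth map
$u:M\to GL_n(\cM)$. The number $\tau(\int_M\cs_{2p}u)$ is additive in $u$. It is
also homotopy invariant, since a homotopy gives a path of connections with zero
curvature. So it depends only on the class of $u$ in $K_1^{\tp}(C(M,\cM))$. By
\eqref{eq:KM} and induction over the cells of $M$, this group is generated by
automorphisms $1_E\otimes w$, with $E$ a vector bundle and $w\in GL(\cM)$. For
such an automorphism \eqref{eq:prod} gives the value
$(\int_M\ch_pE)\,\tau(\cs_pw)$. The first factor lies in $(2\pi i)^p\zz$ because
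$M$ is stably parallelizable. The second is an integer by Lemma \ref{xi}(2).
\end{proof}

\subsection{The character of an arbitrary class}
Fix a vector bundle $B$ of rank $s$ on $S^{2p}$, with a connection, such that
$\int\ch_pB=(2\pi i)^p$. For a Banach algebra $A$, multiplication by $[B]-s$ is
the Bott isomorphism $K_0(A)\cong K_{2p}^{\tp}(A)$. We write $B$ also for
$c^*B$.

\begin{definition}
Let $A$ be a unital Fr\'echet algebra and let $x\in K_{2p}(A)$ be represented by
$(M,c,V)$, with $V$ of rank $k$. A \emph{Bott datum} consists of an idempotent
$e$ over $A$, integers $r,l\geq0$ and a smooth isomorphism
\[
\psi:(B\otimes e)\oplus A^{sr+k+l}\to
V\oplus e^{\oplus s}\oplus(B\otimes A^r)\oplus A^l .
\]
\end{definition}

Suppose that $A$ is a Banach algebra and that $[e]-r$ corresponds to the image
of $x$ in $K_{2p}^{\tp}(A)$. Then $[V]-k=([B]-s)([e]-r)$ in $K_0(C(M,A))$, so
$e$ is part of a Bott datum. In particular every class over a Banach algebra has
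one.

\begin{theorem}\label{detformula}
Let a Fredholm module over a unital Fr\'echet algebra $A$ be given. Let
$(e,\psi)$ be a Bott datum for $x\in K_{2p}(A)$, and put
$\omega=\int_M\cs_{2p}\psi\in\bOm^{2p-1}A$. Then
\[
d\omega=D(V)-(2\pi i)^p\ch_p(e)\qquad\text{and}\qquad
M_F(x)=(2\pi i)^p\xi(e)+\tau(\omega).
\]
\end{theorem}
\begin{proof}
The first identity follows from Stokes' theorem and \eqref{eq:prod}. For the
second we may push everything forward to $\cM$. Adding the same free module to
$e$ and to $\cM^r$ changes neither $\xi(e)$ nor $\omega$. By \eqref{eq:KM} we
may therefore assume that there is an isomorphism $w:\cM^r\to e$. Compose $\psi$
with $1_B\otimes w$ on the source and with $(w^{-1})^{\oplus s}$ on the target.
We obtain an isomorphism
\[
\psi':(B\otimes\cM^r)\oplus\cM^{sr+k+l}\to
V\oplus(B\otimes\cM^r)\oplus\cM^{sr+l}.
\]
By \eqref{eq:prod} we have $\int_M\cs_{2p}\psi'=\omega+(2\pi i)^p\cs_pw$ modulo
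exact forms.

Now add $B^\perp\otimes\cM^r$ to both sides, where $B\oplus B^\perp$ is trivial,
and use the same trivialization of $B\oplus B^\perp$ on both sides. Its two
contributions to the Chern--Simons form cancel. The result is a stable
trivialization of $V$ with the same integral as $\psi'$. Lemma \ref{triv} gives
$M_F(x)=\tau(\omega)+(2\pi i)^p\tau(\cs_pw)$, and $\tau(\cs_pw)=\xi(e)$ by Lemma
\ref{xi}(2).
\end{proof}

\section{On the multiplicative character of a Dirac operator}\label{secdirac}
Let $X$ be a closed manifold. We first recall what we need from \cite{Bunke}.
Write $\ku(X)$ for the spectrum of maps from $X$ to connective complex
$K$-theory. Bunke's regulator is a map of spectra from
$\mathbf{K}(C^\infty(X))$ to the differential $K$-theory $\widehat{\ku}(X)$,
lifting the comparison map to $\ku(X)$. The flat part of differential $K$-theory
gives a factorization of the Bockstein map,
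\begin{equation}\label{eq:flat}
\Sigma^{-1}\ku\cc/\zz(X)\to\widehat{\ku}(X)\to\ku(X).
\end{equation}
The fibre of the second map is rational, being built from differential forms.
The first map is an isomorphism on $\pi_n$ for $n>\dim X$. In this range the
regulator thus induces a homomorphism
\[
\sigma_n:K_n(C^\infty(X))\to\ku\cc/\zz^{-n-1}(X).
\]

Let $\dim X=2p-1$ and let $\cD$ be a Dirac operator on $X$. It defines a
Fredholm module $b_\cD:C^\infty(X)\to\cM$. Let $r_\cD$ be the $\cc/\zz$-valued
pairing with its $K$-homology class, and let $\delta=\pm(2\pi i)^{-p}M_F$ be the
character on $K_{2p}(\cM)$ with the sign used in \cite{Bunke}. Bunke proves in
\cite[Theorem 1.6]{Bunke} that
\begin{equation}\label{eq:conj}
\delta\circ b_\cD=r_\cD\circ\sigma_{2p}
\end{equation}
holds on the kernel of $K_{2p}(C^\infty(X))\to K^{-2p}(X)$. His Conjecture 1.5
asserts that it holds on the whole group.

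\subsection{The image in topological $K$-theory}
The following lemma is a smooth relative of T. Fischer's comparison theorem for
continuous functions, \cite{Fischer}.

\begin{lemma}\label{finite}
For $n\geq1$ and $m\geq2$ the comparison map
$K_n(C^\infty(X);\zz/m)\to K^{-n}(X;\zz/m)$ is surjective.
\end{lemma}
\begin{proof}
For a finite simplicial complex $L$, let $\cc^L$ be the algebra of functions on
$|L|$ which are polynomial on each simplex. It is generated by the barycentric
coordinates. Suppose that $L$ triangulates $X$. A smooth partition of unity
subordinate to the open stars defines a homotopy equivalence $X\to|L|$ which
pulls $\cc^L$ back into $C^\infty(X)$. It therefore suffices to show that
$K_n(\cc^L;\zz/m)\to K^{-n}(|L|;\zz/m)$ is surjective.

Let $\Phi(L)$ be the fibre of the comparison map from the non-connective
$K$-theory of $\cc^L$ to the periodic $K$-theory of $|L|$, both with
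coefficients in $\zz/m$. On $\cc$-algebras, $K$-theory with these coefficients
is invariant under polynomial extensions and satisfies excision, \cite{Weibel}.
Attaching a simplex to a complex gives a Milnor square of algebras. Hence $\Phi$
has a Mayer--Vietoris sequence for such an attachment, and its value on a
simplex is its value on a point. By Suslin's theorem,
$\mathbf{K}(\cc)/m\simeq\ku/m$, \cite{Suslin}, this value has homotopy only in
negative degrees. By induction on the number of simplices, so has $\Phi(L)$.
\end{proof}

Let $\partial$ denote the Bockstein map from $\zz/m$-coefficients, and let
$\bar y$ denote the image of $y$ in topological $K$-theory.

\begin{corollary}\label{image}
Let $n>\dim X$. The image of $K_n(C^\infty(X))\to K^{-n}(X)$ is the torsion
subgroup. Every $x\in K_n(C^\infty(X))$ can be written $x=x_0+\partial y$, with
$\bar x_0=0$ and $y\in K_{n+1}(C^\infty(X);\zz/m)$ for some $m$.
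\end{corollary}
\begin{proof}
By \eqref{eq:flat}, $\bar x$ is the Bockstein of $\sigma_n(x)$, and so it is a
torsion class. Conversely, a class of order $m$ is the Bockstein of a class in
$K^{-n-1}(X;\zz/m)$. By Lemma \ref{finite} it equals $\overline{\partial y}$ for
some $y$. Both assertions follow.
\end{proof}

In particular there are topologically non-trivial classes above the dimension,
for example in $K_4(C^\infty(\rr P^3))$. Their existence was left open in
\cite[Section 1]{Bunke}.

\subsection{A proof of Bunke's conjecture}
It remains to compare the two sides of \eqref{eq:conj} on torsion classes.

\begin{theorem}\label{bunke}
For every Dirac operator on a closed manifold $X$ of dimension $2p-1$, the
identity \eqref{eq:conj} holds on all of $K_{2p}(C^\infty(X))$.
\end{theorem}
\begin{proof}
By Corollary \ref{image} and Bunke's theorem, it suffices to consider
$x=\partial y$ with $y\in K_{2p+1}(C^\infty(X);\zz/m)$. Let $j\in\zz$ represent
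the index pairing $\langle\bar y,[\cD]\rangle\in\zz/m$. Below, every sign $\pm$
depends only on $p$.

The three spectra in \eqref{eq:flat} have the same homotopy groups with
coefficients in $\zz/m$, because the fibres of the maps to $\ku(X)$ are
rational. Since the regulator is a map of spectra over $\ku(X)$, the class
$\sigma_{2p}(\partial y)$ is the Bockstein of the element of
$\pi_{2p+1}(\Sigma^{-1}\ku\cc/\zz(X);\zz/m)$ which corresponds to $\bar y$. This
is the image of $\bar y$ under the change of coefficients $\zz/m\to\cc/\zz$,
$1\mapsto\pm1/m$. Hence $r_\cD\sigma_{2p}(x)=\pm j/m$.

Next, view $b_\cD y$ as a map from the Moore spectrum $S^{2p}\cup_me^{2p+1}$ to
$\mathbf{K}(\cM)$. By \eqref{eq:KM}, its composite with the map to
$\mathbf{K}^{\tp}(\cM)$ factors through $S^{2p+1}$. We may take the resulting
element of $K_{2p+1}^{\tp}(\cM)=\zz$ to be $\pm j$. Complete this square to a
morphism of exact triangles. We get $z\in K_{2p}^{\rel}(\cM)$ with
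$\theta z=b_\cD x$ and $mz=\pm v(j)$. Now $\delta\circ\theta$ is the reduction
of a homomorphism to $\cc$, which takes some integer value $k$ on $v(1)$.
Therefore $\delta b_\cD(x)=\pm kj/m$.

We conclude that the two sides of \eqref{eq:conj} differ on $\partial y$ by
$k'j/m$, for an integer $k'$ which depends only on $p$. To find $k'$, take the
spin Dirac operator on $X=S^{2p-1}$. By Lemma \ref{finite} we can arrange $j=1$
for any $m$. The group $K^{-2p}(X)$ is torsion free, so $\partial y$ is
topologically trivial and Bunke's theorem applies to it. Thus every $m$ divides
$k'$, and $k'=0$.
\end{proof}

\section{A vanishing theorem for commuting normal operators}\label{secvan}
In this section $X=(X_1,\ldots,X_m)$ is a tuple of commuting selfadjoint
elements of $\cM$, with joint spectrum $\Sigma\subseteq\rr^m$. Let $E$ be a
bounded operator commuting with the $X_j$. Duhamel's formula gives
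\begin{equation}\label{eq:duh}
\|[F,e^{i\zeta\cdot X}]E\|_{2p}\leq\sum_j|\zeta_j|\,\|[F,X_j]E\|_{2p},
\qquad\zeta\in\rr^m .
\end{equation}
By Fourier inversion it follows that, for $a\in C_c^\infty(\rr^m)$,
\begin{equation}\label{eq:fourier}
\|[F,a(X)]E\|_{2p}\leq C_a\sum_j\|[F,X_j]E\|_{2p},
\end{equation}
where $C_a$ is a constant times $\int|\zeta||\hat a(\zeta)|\,d\zeta$. In
particular, a smooth map $q$ from a neighbourhood of $\Sigma$ to a manifold $Z$
defines a continuous homomorphism
\[
\rho_q:C^\infty(Z)\to\cM,\qquad a\mapsto(a\circ q)(X).
\]

\subsection{A deformation with small commutators}
We show that, for a highly connected target, $\rho_q$ can be deformed until it
almost commutes with $F$.

\begin{lemma}\label{deform}
Let $Z\subseteq\rr^l$ be a $2p$-connected open set, and let $q$ be as above.
There are a continuous seminorm $\|\cdot\|$ on $C^\infty(Z)$ and, for
$0<\eta<1/2$, maps $q_\eta$ smoothly homotopic to $q$ near $\Sigma$, such that
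\[
\|[F,\rho_{q_\eta}(a)]\|_{2p}\leq\eta^{1/2p}\|a\|
\qquad\text{for all }a\in C^\infty(Z).
\]
\end{lemma}
\begin{proof}
Distances are taken in the maximum norm, and constants $C$ do not depend on
$\eta$ or on the parameter $y$ below. After rescaling $X$, we may assume that
$q$ is defined on the $5$-neighbourhood of $\Sigma$. Let $L$ be the union of the
unit lattice cubes which meet the closed $3$-neighbourhood of $\Sigma$. Since
$Z$ is $2p$-connected, we may deform $q$ so that it is constant on the
$2p$-skeleton of $L$. After translating $Z$, the constant value is $0$.

Let $\varrho\geq0$ be a smooth function of integral one supported in $(-1,1)$.
Let $s_\eta$ be the convolution of the integer part function with
$\eta^{-1}\varrho(\cdot/\eta)$. Then $s_\eta(t)$ is an integer unless $t$ is
within $\eta$ of $\zz$, and
\[
s_\eta(t)=t+\mathrm{const}
+\sum_{n\neq0}\frac{\hat\varrho(\eta n)}{2\pi in}e^{2\pi int},
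\qquad\sum_n|\hat\varrho(\eta n)|\leq C\eta^{-1}.
\]
For $y\in[0,1]^m$ put $\Theta_y(x)=(s_\eta(x_j+y_j))_j$. This map moves points
by at most $3/2$, so $q\circ\Theta_y$ is homotopic to $q$ near $\Sigma$ along
straight lines in $L$.

Let $B_y$ be the set of $x\in\Sigma$ for which at least $2p+1$ coordinates of
$x+y$ are within $\eta$ of $\zz$, and let $E_y$ be the spectral projection of
$X$ for $B_y$. On $\Sigma\setminus B_y$ the map $\Theta_y$ takes values in the
$2p$-skeleton of $L$. So if $Q=q^i(\Theta_y(X))$, where $q^i$ is a coordinate of
$q$, then $Q=QE_y=E_yQ$. Hence $(1-E_y)[F,Q](1-E_y)=0$. As $[F,Q]$ is
skew-adjoint, we get $\|[F,Q]\|_{2p}\leq2\|[F,Q]E_y\|_{2p}$. Apply
\eqref{eq:fourier} to the tuple $\Theta_y(X)$ and to a fixed compactly supported
extension of $q^i|_L$. Then apply \eqref{eq:duh} to the series for $s_\eta$.
With $K_j=[F,X_j]$, the result is
\begin{equation}\label{eq:Q}
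\|[F,Q]\|_{2p}\leq C\eta^{-1}\sum_j\|K_jE_y\|_{2p}.
\end{equation}

Jensen's inequality, used in an eigenbasis of $E_yK_j^*K_jE_y$ on the range of
$E_y$, gives
\[
\|K_jE_y\|_{2p}^{2p}=\Tr(E_yK_j^*K_jE_y)^p\leq\Tr(E_y|K_j|^{2p})=m_j(B_y).
\]
Here $m_j(S)=\Tr(1_S(X)|K_j|^{2p})$ is a finite measure on $\Sigma$. For fixed
$x$, the set of $y$ with $x\in B_y$ has volume at most $C\eta^{2p+1}$. By
Fubini's theorem there is a $y$ with $\sum_jm_j(B_y)\leq C\eta^{2p+1}$. Put
$q_\eta=q\circ\Theta_y$ for this $y$. Then \eqref{eq:Q} gives
$\|[F,q_\eta^i(X)]\|_{2p}\leq C\eta^{1/2p}$ for every $i$.

Finally, $q_\eta(\Sigma)$ lies in the fixed compact set $q(L)\subseteq Z$.
Multiply $a$ by a fixed cutoff function equal to one on this set, and apply
\eqref{eq:fourier} to the tuple $q_\eta(X)$.
\end{proof}

\subsection{The vanishing theorem}
The deformation shows that pairs $(e,\omega)$ over a highly connected space do
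not contribute to the character.

\begin{theorem}\label{vanish}
Let $Z$ and $q$ be as in Lemma \ref{deform}, and let $e$ be an idempotent over
$C^\infty(Z)$. There is an $\omega\in\bOm^{2p-1}C^\infty(Z)$ with
$d\omega=-(2\pi i)^p\ch_p(e)$. For every such $\omega$,
\[
\Psi(q):=(2\pi i)^p\xi(\rho_qe)+\tau(\rho_q\omega)=0\in\cc/(2\pi i)^p\zz .
\]
\end{theorem}
\begin{proof}
The form $\omega$ exists because $H^{2p}(\bOm C^\infty(Z))=0$ by Lemma
\ref{hkr}.

We show that $\Psi$ is homotopy invariant. Let $\rho_t$ come from a smooth
homotopy. Let $\iota:\Omega C^\infty(Z)\to\Omega\cM$ be the odd derivation over
$\rho_t$ with $\iota(a)=0$ and $\iota(da)=\dot\rho_t(a)$. It preserves graded
commutators, and $\dot\rho_t=d\iota+\iota d$ on forms. Hence
\[
\frac{d}{dt}\tau(\rho_t\omega)=\tau(\iota\,d\omega)
=-(2\pi i)^p\tau(\iota\ch_p(e)).
\]
Put $e_t=\rho_te$ and $N=[\dot e_t,e_t]$. Then $\dot e_t=[N,e_t]$ and
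$e_t\,dN\,e_t=e_t[\dot e_t,de_t]e_t$, so that
\[
\iota\ch_p(e)=\frac{\tr e_t[\dot e_t,de_t](de_t)^{2p-2}}{(p-1)!}
=\frac{\tr e_t(de_t)^{2p-2}dN}{(p-1)!}.
\]
By Lemma \ref{xi}(1), the derivative of $\Psi$ is zero.

Thus $\Psi(q)=\Psi(q_\eta)$ for all $\eta$. Let $\eta\to0$. By Lemma
\ref{deform} and Lemma \ref{xi}(3), $\xi(\rho_{q_\eta}e)$ tends to zero. By
\eqref{eq:tau} and H\"older's inequality, the multilinear form
$\tau\circ\rho_{q_\eta}$ is bounded by $C\eta\prod_j\|a_j\|$. So
$\tau(\rho_{q_\eta}\omega)$ tends to zero as well.
\end{proof}

\section{A calculation on arbitrary Loday symbols}\label{secsym}

\subsection{A universal formula}
Let $Y=Y_1\times\cdots\times Y_{2p}$ be a product of connected pointed
manifolds, and let $h_j:Y_j\to GL_N(\cc)$ send the base point to $1$. We work in
one of two settings.
\begin{itemize}
\item[(S)] The $Y_j$ have the homotopy type of finite complexes, the $h_j$ are
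smooth and $\cA=C^\infty(Y)$. We are given a Fredholm module $\rho:\cA\to\cM$.
\item[(H)] Each $Y_j$ is a disc $\{|z|<\lambda\}$ or the Stein domain
$G_\lambda=\{g:\|g\|<\lambda,\ \|g^{-1}\|<\lambda\}$ in $GL_N(\cc)$, where
$\lambda>1$. The $h_j$ are holomorphic on the corresponding space $\cc$ or
$GL_N(\cc)$, and $\cA=\cO(Y)$. The map $\rho:\cA\to A\to\cM$ is the holomorphic
functional calculus of a tuple in a commutative Banach algebra $A$, with joint
spectrum in $Y$, followed by a Fredholm module.
\end{itemize}
For $S\subseteq\{1,\ldots,2p\}$, let $\pi_S:Y\to Y$ replace the coordinates
outside $S$ by base points, and put $\rho_S=\rho\circ\pi_S^*$. Let
\[
\Lambda=d\log\det h_1\wedge\cdots\wedge d\log\det h_{2p}.
\]
Let $\varkappa\in K^0(Y)$ correspond under the Bott isomorphism to the
topological class of the symbol $\{h_1,\ldots,h_{2p}\}\in K_{2p}(\cA)$. Up to
sign, $\varkappa$ is the exterior product of the classes
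$[h_j]\in\widetilde K^{-1}(Y_j)$. In particular it is pulled back from
$Y_1\wedge\cdots\wedge Y_{2p}$.

\begin{lemma}\label{curv}
Let $V$ be the flat $\cA$-bundle which Lemma \ref{torus} associates with
$h_1,\ldots,h_{2p}$. Then $D(V)=(-1)^p\varepsilon\Lambda$.
\end{lemma}
\begin{proof}
Summands pulled back from smaller tori do not contribute, so we may take
$V=V_1\otimes\cdots\otimes V_{2p}$. Its holonomies are the commuting matrices
$H_j=1\otimes\cdots\otimes h_j\otimes\cdots\otimes1$. The form $d_M\vartheta$ in
\eqref{eq:DV} is a closed one-form with values in the local system of matrices
over $\Omega^1\cA$. Its class is given, up to sign, by the group cocycle
$H_j\mapsto dH_j\,H_j^{-1}$ on $\zz^{2p}$. The de Rham isomorphism is
multiplicative. We may therefore calculate \eqref{eq:DV} by evaluating the
$2p$th cup power of this cocycle on the fundamental cycle
$\sum_s\sgn(s)[H_{s(1)}|\cdots|H_{s(2p)}]$. This gives
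\[
D(V)=\pm\frac1{(2p)!}\sum_{s\in\Sigma_{2p}}\sgn(s)
\tr\big((H_1\cdots H_{2p})^{-1}dH_{s(1)}\cdots dH_{s(2p)}\big).
\]
Since the $H_j$ commute, the right hand side is a Hochschild cycle. By Lemma
\ref{hkr}, $D(V)=\varepsilon\mu D(V)$.

Now $\mu D(V)$ is the fibre integral of an ordinary Chern character form on
$\TT^{2p}\times Y$, and such forms are multiplicative. The part of $\ch_1(V_j)$
of degree one along the torus integrates over the $j$th circle to
$\pm d\log\det h_j$, with a sign independent of $j$. Moving the $2p$ forms
$dt_j$ to the left produces the sign $(-1)^p$. So $\mu D(V)=(-1)^p\Lambda$.
\end{proof}

\begin{theorem}\label{universal}
In both settings there is an idempotent $e$ over $\cA$ whose reduced class is
$\varkappa$. For every such $e$, the equation
\begin{equation}\label{eq:omega}
d\omega=(-1)^p\varepsilon\Lambda-(2\pi i)^p\ch_p(e)
\end{equation}
has a solution $\omega\in\bOm^{2p-1}\cA$. For every solution,
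\[
M_F\{\rho h_1,\ldots,\rho h_{2p}\}
=\sum_S(-1)^{|S|}\big((2\pi i)^p\xi(\rho_Se)+\tau(\rho_S\omega)\big).
\]
\end{theorem}
\begin{proof}
In the setting (S) the idempotent exists, and it is part of a Bott datum for
$V$, because isomorphic vector bundles on $\TT^{2p}\times Y$ are smoothly
isomorphic.

In the setting (H), define $Y'\subseteq Y$ by a slightly smaller value of
$\lambda$, so that it still contains the joint spectrum. The compact set
$\overline{Y'}$ is holomorphically convex in $Y$. It is therefore the maximal
ideal space of the closure $\mathcal B$ of $\cO(Y)$ in $C(\overline{Y'})$. By
the theorem of Novodvorskii and Taylor, \cite{Taylor2}, the Gelfand transform
induces isomorphisms $K_*^{\tp}(\mathcal B)\cong K^{-*}(\overline{Y'})$. The
same argument with larger values of $\lambda$ produces an idempotent $e$ over
$\cO(Y)$ with reduced class $\varkappa$. Any such $e$ is part of a Bott datum
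over the Banach algebra $\mathcal B$, and hence over $\cO(Y')$. The inclusion
$Y'\subseteq Y$ is a homotopy equivalence. By Lemma \ref{hkr}, \eqref{eq:omega}
is solvable on $Y$ if it is solvable on $Y'$. So we may replace $Y$ by $Y'$.

In both settings we now have a Bott datum. By Theorem \ref{detformula} and Lemma
\ref{curv}, its Chern--Simons integral $\omega_0$ solves \eqref{eq:omega}, and
for every $S$,
\[
M_F\{\rho_Sh_1,\ldots,\rho_Sh_{2p}\}
=(2\pi i)^p\xi(\rho_Se)+\tau(\rho_S\omega_0).
\]
For proper $S$ the symbol has an entry equal to $1$, and so it is zero. The
alternating sum over $S$ gives the theorem for $\omega_0$.

Let $\omega$ be another solution. Then $\omega-\omega_0$ is closed. The operator
$\Delta=\sum_S(-1)^{|S|}\pi_S^*$ acts on $H^*(Y;\cc)$ as the projection onto
$\bigotimes_j\widetilde H^*(Y_j;\cc)$, which is zero in degrees below $2p$. By
Lemma \ref{hkr}, $\Delta$ vanishes on $H^{2p-1}(\bOm\cA)$. Hence
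$\Delta(\omega-\omega_0)$ is exact, and $\tau\circ\rho$ annihilates it.
\end{proof}

Let $A$ be a commutative unital Banach algebra with a Fredholm module, and let
$g_1,\ldots,g_{2p}\in GL_N(A)$. For large $\lambda$, the joint spectrum of the
entries lies in $G_\lambda^{2p}$. With $h_j(g)=g$, the theorem thus gives
$M_F\{g_1,\ldots,g_{2p}\}$ in terms of a pair $(e,\omega)$ which depends only on
$p$, $N$ and $\lambda$. The rest of this section makes the formula explicit.

\subsection{An evaluation on symbols of units}
Take $N=1$, so that $Y$ is a product of annuli with coordinates $h_j=z_j$. The
quadric $Q=\{\sum_{j=0}^{2p}x_j^2=1\}\subseteq\cc^{2p+1}$ retracts onto
$S^{2p}$. Let $\nu$ be the multiple of
$\sum_j(-1)^jx_j\,dx_0\wedge\cdots\widehat{dx_j}\cdots\wedge dx_{2p}$ with
$\int_{S^{2p}}\nu=1$.

We call $(\phi,\beta)$ an \emph{admissible pair} if $\phi:Y\to Q$ is holomorphic
of degree one and $\beta$ is a holomorphic form with
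$d\beta=\Lambda-(2\pi i)^{2p}\phi^*\nu$. Since $Y$ is Stein, $\beta$ exists for
every such $\phi$. The pair is \emph{normalized} if, on each hypersurface
$z_j=1$, the map $\phi$ is constant and $\beta$ has zero period.

Normalized pairs exist on all of $(\cc^*)^{2p}$. Indeed, the collapse map onto
$S^{2p}$ is constant on the union of the hypersurfaces. As $Q$ is homogeneous,
the Oka principle with interpolation deforms it to a holomorphic map without
changing it on this subvariety, \cite[Theorem 5.4.4]{Forst}. The periods of
$\beta$ are then removed by adding invariant forms. On thin annuli there is also
an elementary admissible map, namely $\phi=y/(\sum y_j^2)^{1/2}$ with
\[
y_0=\sum_{j=1}^{2p}\frac{z_j+z_j^{-1}}2-(2p-1),\qquad
y_j=\frac{z_j-z_j^{-1}}{2i}\quad(1\leq j\leq2p).
\]

Let $u=(u_1,\ldots,u_{2p})$ be units of $A$ with joint spectrum in $Y$. The
operator $\Gamma(u)=\sum_j\gamma_j\otimes T_{\phi_j(u)}$ satisfies
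$\Gamma(u)^2-1\in\cL^p$. We define $\sgn\Gamma(u)$ by a locally constant
$\{\pm1\}$-valued function near the spectrum which equals $\pm1$ near $\pm1$.
Let $I(u)$ denote the right hand side of \eqref{eq:main}, formed with
$(\phi,\beta)$. Let $u_S$ be the tuple obtained by replacing $u_j$ with $1$ for
$j\notin S$.

\begin{theorem}\label{units}
The operator $\tr_\gamma\sgn\Gamma(u)$ has trace class, and for every admissible
pair
\[
M_F\{u_1,\ldots,u_{2p}\}=\sum_S(-1)^{|S|}I(u_S)\in\cc/(2\pi i)^p\zz .
\]
For a normalized pair the right hand side equals $I(u)$.
\end{theorem}
\begin{proof}
Put $e=\frac12(1+\sum_j\gamma_j\phi_j)$. A product of an odd number of the
$\gamma_j$ has trace zero unless it contains all $2p+1$ of them. Moreover
$\tr(de)^{2p}$ is zero in $\bOm\cA$, by graded cyclicity. Hence
\[
\ch_p(e)=\frac{(-i)^p}{2^{p+1}p!}\sum_{s\in\Sigma_{2p+1}}\sgn(s)\,
\phi_{s(0)}d\phi_{s(1)}\cdots d\phi_{s(2p)}
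=(-2\pi i)^p\varepsilon(\phi^*\nu).
\]
In the last step we used that $S^{2p}$ has volume $2^{2p+1}\pi^pp!/(2p)!$. It
follows that $\omega=(-1)^p\varepsilon\beta$ solves \eqref{eq:omega}.

We check that the reduced class of $e$ is $\varkappa$. By Hopf's theorem, the
restriction of $\phi$ to $\TT^{2p}$ is homotopic to the collapse map. So both
classes are pulled back from $\widetilde K^0(S^{2p})$, and they are determined
by $\int_{\TT^{2p}}\ch_p$. Equation \eqref{eq:omega} is solvable for $e$, and by
Theorem \ref{universal} it is solvable for an idempotent of reduced class
$\varkappa$. The two integrals therefore agree, and Theorem \ref{universal}
applies to $(e,\omega)$.

By \eqref{eq:comm}, $\tau(\rho\omega)$ is the first term of \eqref{eq:main}.
Next, $T_{\rho e}=\frac12(1+\Gamma(u))$, and we may take
$\chi(T_{\rho e})=\frac12(1+\sgn\Gamma(u))$. The operator
$f(T_{\rho e})-\frac12$ is an odd polynomial of degree $2p-1$ in $\Gamma(u)$, so
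its partial trace is zero. Thus
\[
\tr_\gamma\big(f(T_{\rho e})-\chi(T_{\rho e})\big)
=-\tfrac12\tr_\gamma\sgn\Gamma(u).
\]
The left hand side has trace class, with trace $\xi(\rho e)$. So
$(2\pi i)^p\xi(\rho e)$ is the second term of \eqref{eq:main}. The same
calculation applies to each $\rho_S$, which proves the formula.

If the pair is normalized and $S$ is proper, then $\pi_S^*e$ is constant and
$\pi_S^*\beta$ is exact. Hence $I(u_S)=0$.
\end{proof}

\subsection{An evaluation on symbols of matrices}
We can now complete the calculation.

\begin{theorem}\label{mainthm}
Let $(F,H)$ be an odd $2p$-summable Fredholm module over a commutative unital
Banach algebra $A$. Let $g_1,\ldots,g_{2p}\in GL_N(A)$ and put $u_j=\det g_j$.
\begin{enumerate}
\item If $g_1=e^a$ with $a\in M_N(A)$, and $b=\tr(a)(u_2\cdots u_{2p})^{-1}$,
then
\[
M_F\{g_1,\ldots,g_{2p}\}=-\frac1{p!}\Tr[T_b,T_{u_2},\ldots,T_{u_{2p}}].
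\]
\item If $N=1$, or if $A$ acts by normal operators, then
$M_F\{g_1,\ldots,g_{2p}\}$ is given by the right hand side of \eqref{eq:main}.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The identity component of $SL(A)$ consists of products of elementary
matrices, \cite[Section 7]{Milnor}. So $[e^a]=[e^{\tr a}]$ in $K_1(A)$. Use the
setting (H), with $Y_1$ a disc, $h_1(z)=\diag(e^z,1,\ldots,1)$ and
$\rho(z)=\tr a$, and with $Y_j=G_\lambda$ and $h_j(g)=g$ for $j\geq2$. Since
$Y_1$ is contractible, $\varkappa=0$. We may take $e=0$ and
\[
\omega=(-1)^p\varepsilon
\big(z\,d\log\det h_2\wedge\cdots\wedge d\log\det h_{2p}\big).
\]
For proper $S$ we have $\pi_S^*\omega=0$. The formula follows from Theorem
\ref{universal} and \eqref{eq:comm}.

(2) The case $N=1$ is Theorem \ref{units}. Let $N\geq2$ and suppose that $A$
acts by normal operators. In $K_1(A)$ we have $[g_j]=[u_j]+[g_j']$ with
$g_j'\in SL_N(A)$. The Loday product is multilinear and graded commutative. It
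therefore suffices to prove that $M_F\{g_1,\ldots,g_{2p}\}=0$ whenever
$g_1\in SL_N(A)$.

Use the setting (S), with $Y_1=SL_N(\cc)$, $Y_j=GL_N(\cc)$ for $j\geq2$, and
$h_j(g)=g$. The real and imaginary parts of the entries of the $g_j$ commute, by
Fuglede's theorem. They lie in $\cM$ because $F$ is selfadjoint. Their joint
spectrum is a compact subset of $Y$, viewed as a submanifold of $\rr^m$. We
extend functions on $Y$ by a tubular retraction. The functional calculus of
Section \ref{secvan} then gives a Fredholm module $\rho:C^\infty(Y)\to\cM$ with
$\rho h_j=g_j$. The images of $\rho$ and of $A$ commute, so the two symbols have
the same class in $K_{2p}(\cM)$.

The smash product of the $Y_j$ is homotopy equivalent to
$SU(N)\wedge U(N)\wedge\cdots\wedge U(N)$. Its cells of positive dimension begin
in dimension $3+(2p-1)=2p+2$. Let $Z$ be an open subset of a Euclidean space
with this homotopy type, and let $q:Y\to Z$ be a smooth map representing the
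quotient map. Then $\varkappa$ is the reduced class of $q^*e$ for some
idempotent $e$ over $C^\infty(Z)$. Choose $\omega$ as in Theorem \ref{vanish}.
Since $\det h_1=1$, we have $\Lambda=0$. So the pair $(q^*e,q^*\omega)$
satisfies \eqref{eq:omega}, and Theorem \ref{universal} gives
\[
M_F\{g_1,\ldots,g_{2p}\}=\sum_S(-1)^{|S|}\Psi(q\circ\pi_S).
\]
Every term is zero by Theorem \ref{vanish}.
\end{proof}

Taking all the $Y_j$ to be discs in the proof of (1) recovers Kaad's formula
\eqref{eq:kaad}. Symbols with one exponential entry can also be approached
through products in relative $K$-theory; compare \cite{Bunke,DT}.

\begin{corollary}
For a Fredholm module of normal operators over a commutative unital Banach
algebra, the formulas \eqref{eq:main} and \eqref{eq:det} determine $M_F$ on the
subgroup of $K_{2p}(A)$ generated by all Loday symbols. The character vanishes
on every symbol with an entry in $SK_1(A)$.
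\end{corollary}
\begin{proof}
This follows from Theorem \ref{mainthm}(2) and the additivity of $M_F$.
\end{proof}

\end{document}
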